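\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Pic}{Pic}

\subjclass[2020]{14E05, 14L30}

\title{Orbit sums and irrationality in surface families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Esser proved that if the very general member of a family of klt surfaces is birationally a Galois cover of the plane of degree $d$, then every member has degree of irrationality at most $d$. We give a short proof by summing group orbits in the Jacobian of a curve. It applies to any fiber with rational singularities.
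\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a specialization theorem for the \textit{degree of irrationality}. For a variety $X$, this is the birational invariant
\[ \irr(X) = \min \left\{ \deg \varphi \ \middle| \ \varphi \colon X \dashrightarrow \P^{\dim X} \text{ is dominant} \right\}. \]
It generalizes the gonality of a curve, and the semicontinuity of gonality suggests the following problem (see \cite[Question 1.1]{CE24}).

\begin{question}\label{ques}
In a proper family of smooth or mildly singular varieties, does a bound $\irr \leq d$ on the very general fiber pass to every fiber?
\end{question}

\noindent For smooth families, Kontsevich and Tschinkel \cite{KT19} showed that it does when $d=1$, and Chen and Stapleton \cite[Proposition C]{CS20} did so for regular surfaces and strict Calabi--Yau threefolds. Chen and Esser \cite[Theorem 1.2]{CE24} treated families of klt surfaces in which the bound comes from a Galois cover. We prove their theorem in a slightly more general form:

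\begin{theorem}\label{thm:main}
Let $B$ be a smooth connected complex curve, and let $\pi \colon \Xc \to B$ be a flat proper morphism whose fibers are integral surfaces. Suppose that the very general fiber has a Galois rational map of degree $d$ to $\P^2$. Then $\irr(\Xc_0) \leq d$ for every $0 \in B$ such that $\Xc_0$ has rational singularities. In particular, if all fibers are klt, then all fibers satisfy this bound.
\end{theorem}

\noindent The last assertion follows from the first because klt singularities are rational \cite[Theorem 5.22]{KM98}. For $d = 2$ the Galois condition is automatic (Corollary~\ref{cor:two}).

The only earlier proof that we know is the one in \cite{CE24}. It handles a ruled fiber by means of the relative Albanese map and the semicontinuity of gonality. For a non-ruled fiber, it first shows that the Galois group $G$ acts birationally on that fiber. This step uses a small modification of $\Xc$, inversion of adjunction, and the theorem of Hacon and M\textsuperscript{c}Kernan \cite{HM07}. It then shows that the $G$-representation $H^1(\Xc_b,\O_{\Xc_b})$ is constant, using deformation results for Du Bois and rational singularities.

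Our argument needs none of these tools. Its key idea is that a morphism from $\Xc_0$ to a curve $C$ sends all limits of $G$-orbits to \textit{linearly equivalent} divisors on $C$ (Proposition~\ref{prop:orbits}). The reason is that these limits are parametrized by a degeneration of $\P^2$, which is connected by chains of rational curves. This one observation settles both cases. We never have to show that $G$ acts on $\Xc_0$, or to study the singularities of $\Xc$: a divisor lying over a singular point of $\Xc_0$ contributes only a constant to the orbit sum. The price is that we do not recover the auxiliary result \cite[Theorem 2.6]{CE24} on cohomology in arbitrary dimension.

Several ingredients are borrowed. The division into two cases and the use of an equivariant model and its quotient follow \cite{CE24}, and the limiting map to a ruled surface appears already in \cite[Theorem B]{CS20}. Using ruledness of exceptional divisors to control limits of birational maps goes back to Matsusaka and Mumford \cite{MM64}; see also \cite{CJS22}. Our ruled case is a limiting version of the inequality of Moh and Heinzer \cite{MH82} between $\irr(X)$ and the gonality of a curve dominated by $X$. Finally, specializing zero-cycles to a mildly singular fiber is familiar from work on stable rationality \cite{Voisin15, CTP16}.

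\subsection*{Conventions and Preliminaries}

The ground field is $\C$, varieties are integral, and points are closed unless we say otherwise. A dominant, generically finite rational map is \textit{Galois} if the extension of function fields is Galois. \textit{Ruled} means birational to a product with $\P^1$. A closed subset $F$ of a variety is \textit{rationally chain connected} if any two of its points lie on a connected finite union of images of morphisms $\P^1 \to F$.

Besides textbook material, we use two standard results.
\begin{enumerate}
\item[(A)] If $f \colon V' \to V$ is a projective birational morphism of varieties with $V$ smooth and quasi-projective, then some composition $\tilde V \to V$ of blow-ups along smooth centers factors through $f$. This is Hironaka's principalization theorem \cite{Hironaka64}, applied to an ideal sheaf whose blow-up is $f$ \cite[Theorem II.7.17]{Hartshorne77}.
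\item[(B)] Given a family $\Xc \to B$ and a very general $b \in B$, there is a field isomorphism $\C \cong \overline{\C(B)}$ which identifies $\Xc_b$ with the geometric generic fiber \cite[Lemma 2.1]{Vial13}.
\end{enumerate}

\section{Group quotients and orbit sums}

This section leads up to Proposition~\ref{prop:orbits}. The first two lemmas are well known, and we include their short proofs. Part (1) of the first is due to Abhyankar \cite{Abhyankar56}; for part (2), compare \cite[Section IV.3]{Kollar96}.

\begin{lemma}\label{lem:blowup}
Let $f \colon V' \to V$ be a projective birational morphism from a normal variety to a smooth quasi-projective variety.
\begin{enumerate}
\item Every prime divisor contracted by $f$ is ruled.
\item If $F \subseteq V$ is closed and rationally chain connected, then so is $f^{-1}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\tilde V \to V'$ given by (A) is surjective, and it is an isomorphism over the generic point of each prime divisor because $V'$ is normal. So we may replace $V'$ by $\tilde V$, and by induction we may assume that $f$ is a single blow-up along a smooth center. The exceptional divisor is then a projectivized vector bundle, which gives (1). Every morphism $\P^1 \to F$ lifts to $V'$ at the generic point of $\P^1$, and hence everywhere by properness. For (2), lift each curve of a chain in $F$, and connect the lifts by lines in the fibers of $f$.
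\end{proof}

\begin{lemma}\label{lem:extend}
Let $X$ be a surface with rational singularities and $C$ a smooth projective curve of positive genus. Then every rational map $X \dashrightarrow C$ is a morphism.
\end{lemma}

\begin{proof}
Choose a resolution $\rho \colon \tilde X \to X$ on which the map becomes a morphism $\tilde p$. Let $E$ be an integral curve in a fiber of $\rho$. Since $R^2\rho_*$ vanishes on coherent sheaves, $0 = R^1\rho_*\O_{\tilde X}$ surjects onto $H^1(E,\O_E)$. Thus $E \cong \P^1$, and $\tilde p(E)$ is a point. As $X$ is normal, $\rho$ has connected fibers and $\rho_*\O_{\tilde X} = \O_X$, so $\tilde p$ factors through $X$.
\end{proof}

Next we spread out the Galois cover. A finite surjective base change from a smooth connected curve keeps every fiber, so it is harmless for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:model}
Let $\pi$ be as in Theorem~\ref{thm:main}. After such a base change, there are a normal variety $\Yc$ projective over $B$, a group $G$ of order $d$ acting on $\Yc$ over $B$, and $B$-morphisms
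\[
\begin{tikzcd}
\Yc \arrow[r, "q"] \arrow[d, swap, "\mu"] & \Zc = \Yc/G \arrow[d, "\nu"] \\
\Xc & \P^2 \times B
\end{tikzcd}
\]
where $q$ is the quotient map and $\mu, \nu$ are projective and birational.
\end{lemma}

\begin{proof}
By (B), the geometric generic fiber has a Galois rational map of degree $d$ to $\P^2$. This map and its $d$ birational deck transformations are defined over a finite extension of $\C(B)$, and we replace $B$ by its normalization in that extension. The total space $\Xc$ is integral, being flat over $B$ with integral generic fiber. We now have a group $G$ of $d$ birational automorphisms of $\Xc$ over $B$, and a rational map $\varphi \colon \Xc \dashrightarrow \P^2$ such that $(\varphi,\pi)$ identifies $\C(\P^2 \times B)$ with $\C(\Xc)^G$.

By Chow's lemma, there is a birational morphism $\Xc' \to \Xc$ with $\Xc'$ projective over $B$. Let $\Yc$ be the normalization of the closure of the image of
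\[ \Xc' \dashrightarrow \P^2 \times \prod_{g \in G} \Xc', \qquad x \mapsto \big(\varphi(x), (gx)_{g \in G}\big), \]
where the product indexed by $G$ is taken over $B$. Permuting its factors gives a regular action of $G$ on $\Yc$. Projection to the factor $g = 1$ gives $\mu$, and the $G$-invariant projection to $\P^2 \times B$ gives $\nu$. Both are projective because $\Yc$ and $\Yc/G$ are projective over $B$.
\end{proof}

We can now state the main observation.

\begin{proposition}\label{prop:orbits}
In the setting of Lemma~\ref{lem:model}, let $0 \in B$ and let $p \colon \Xc_0 \to C$ be a morphism to a smooth projective curve. Then the effective divisors of degree $d$
\[ D_y = \sum_{g \in G} p(\mu(gy)), \qquad y \in \Yc_0, \]
are all linearly equivalent.
\end{proposition}

\begin{proof}
The map $y \mapsto [D_y]$ is a $G$-invariant morphism $\Yc_0 \to \Pic^d(C)$, so it factors through $\Yc_0/G$. Taking $G$-invariants is exact in characteristic zero, so
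\[ \Yc_0/G = \Zc_0 = \nu^{-1}(\P^2 \times \{0\}). \]
This is rationally chain connected by Lemma~\ref{lem:blowup}(2). But $\Pic^d(C)$ is isomorphic to an abelian variety and contains no rational curves, so the morphism is constant.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the notation of Lemma~\ref{lem:model}, and fix a fiber $\Xc_0$ with rational singularities.

\medskip
\noindent\textit{Case 1: $\Xc_0$ is ruled.} Say $\Xc_0$ is birational to $C \times \P^1$, with $C$ a smooth projective curve. We may assume that $C$ has positive genus, since otherwise $\irr(\Xc_0) = 1$. By Lemma~\ref{lem:extend}, the projection is a surjective morphism $p \colon \Xc_0 \to C$. The divisors $D_y$ are not all equal, because their supports cover $C$. By Proposition~\ref{prop:orbits}, two distinct ones span a pencil, which gives a nonconstant map $C \to \P^1$ of degree at most $d$. The product map $C \times \P^1 \to \P^1 \times \P^1$ shows that $\irr(\Xc_0) \leq d$.

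\medskip
\noindent\textit{Case 2: $\Xc_0$ is not ruled.} By flatness, $\Xc$ is smooth at every smooth point of $\Xc_0$. In particular, $\mu$ is an isomorphism over the generic point of $\Xc_0$. So one component $S$ of $\Yc_0$ maps birationally to $\Xc_0$, and $\mu$ contracts all the others. Let $H \subseteq G$ be the stabilizer of $S$. We claim that
\begin{equation}\label{eq:point}
\mu(gS) \text{ is a point for every } g \in G \setminus H.
\end{equation}
Indeed, the divisor $gS$ is contracted by $\mu$, and it is not ruled since it is isomorphic to $S$. By Lemma~\ref{lem:blowup}(1), its image meets no smooth affine open subset of $\Xc$. Hence $\mu(gS)$ lies in the singular locus of the normal surface $\Xc_0$, which is finite. This proves \eqref{eq:point}.

Now consider the prime divisor $W = q(S)$ on the normal variety $\Zc$. Either $\nu$ maps it birationally to $\P^2 \times \{0\}$, or $\nu$ contracts it and Lemma~\ref{lem:blowup}(1) applies. In both cases $W$ is birational to $C \times \P^1$ for a smooth projective curve $C$. The fibers of $q$ are $G$-orbits, so $S \to W$ has degree at most $d$. It is therefore enough to show that $C$ is rational.

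Suppose that $C$ has positive genus. By Lemma~\ref{lem:extend}, the composition
\[ \Xc_0 \dashrightarrow S \longrightarrow W \dashrightarrow C \]
is a morphism $p$. The surjective morphism $p \circ \mu \colon S \to C$ is $H$-invariant, since it factors through $q$ on a dense open set. Together with \eqref{eq:point}, this gives
\[ D_y = |H| \cdot p(\mu(y)) + D' \qquad \text{for all } y \in S, \]
where $D' = \sum_{g \notin H} p(\mu(gS))$ does not depend on $y$. Proposition~\ref{prop:orbits} now yields $|H|(c - c') \sim 0$ for all $c, c' \in C$. So the Abel--Jacobi map embeds $C$ in the $|H|$-torsion subgroup of its Jacobian. That subgroup is finite, which is a contradiction.
\end{proof}

We recover \cite[Corollary 3.1]{CE24}, now for rational singularities.

\begin{corollary}\label{cor:two}
Let $\Xc \to B$ be a flat proper family of integral surfaces with rational singularities over a smooth connected curve. If $\irr(\Xc_b) \leq 2$ for very general $b$, then $\irr(\Xc_b) \leq 2$ for all $b$.
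\end{corollary}

\begin{proof}
A surface with $\irr \leq 2$, rational or not, has a rational map of degree $2$ to $\P^2$. Such a map is Galois, so Theorem~\ref{thm:main} applies.
\end{proof}

Apart from normality, the hypothesis on the singularities of $\Xc_0$ entered only through Lemma~\ref{lem:extend}. The usual log canonical counterexample (see \cite[Remark 2.5]{CE24}) fails at exactly this step.

\begin{example}
Degenerate a smooth cubic surface to the cone $\Xc_0$ over a smooth plane cubic $C$. Here $d = 1$, but $\irr(\Xc_0) = 2$. The projection $\Xc_0 \dashrightarrow C$ is undefined at the vertex, so Proposition~\ref{prop:orbits} does not apply to it.
\end{example}

\end{document}
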